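\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Maximizing the algebraic connectivity of trees\\ with a degree constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolokolnikov [Linear Algebra Appl., 2015] asked which tree of order $n$ and maximum degree $d$ has the
largest algebraic connectivity $\lambda_2$. He conjectured the bound
$\lambda_2\le\frac{d(d-2)}{(d-1)n}+O(n^{-2}\log n)$, and that the Bethe tree is extremal whenever its
order is $n$. We answer the question for all $n$ and $d$ and prove both conjectures. The maximum is
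attained by the tree in which every vertex divides its descendants as evenly as possible, with exactly
three exceptions, $(d,n)=(3,6),(3,12),(4,7)$. We also characterize all maximizers and show that the
maximum of $\lambda_{k+1}$ at order $kN$ equals the maximum of $\lambda_2$ at order $N$. For the Steklov
problem with many leaves, the same argument shows that the balanced tree is extremal, as predicted by
Lin and Zhao. The proofs build on the inverse flux form and the two-center reduction that Ai, Lin and Shi
introduced for Steklov eigenvalues under a diameter constraint.
\end{abstract}

\section{Introduction}
By the Szeg\H{o}--Weinberger theorem \cite{Weinberger}, the ball has the largest first nonzero Neumann
eigenvalue among Euclidean domains of given volume. If Euclidean space is replaced by the infinite
$d$-regular tree, the domains become finite trees of maximum degree at most $d$, and volume becomes the
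number of vertices. A ball is then available only for a sparse set of volumes. This paper solves the
resulting extremal problem for every volume.

Let $T=(V,E)$ be a tree of order $n$. Its Laplacian
$$
L_Tf(w)=\sum_{w'\sim w}\bigl(f(w)-f(w')\bigr)
$$
has eigenvalues $0=\lambda_1(T)<\lambda_2(T)\le\dots\le\lambda_n(T)$, and $\lambda_2(T)$ is Fiedler's
algebraic connectivity \cite{Fiedler73}. Throughout, $d\ge3$ and $q=d-1$. Let $\cT_d(n)$ be the set of
trees of order $n$ and maximum degree at most $d$. The quantity to be determined is
$$
\alpha_d(n)=\max\{\lambda_2(T):T\in\cT_d(n)\}.
$$
For $n\le d+1$ the star is well known to be the only maximizer, so the problem begins at $n=d+2$.

Kolokolnikov \cite[Open question~1.1]{Kolokolnikov} posed this problem and proved that
$\alpha_d(n)\le 2(d-2)/n+O(n^{-2}\log n)$. He conjectured that $2(d-2)$ can be replaced by
$d(d-2)/(d-1)$. He conjectured further that the ball of radius $K$ in the $d$-regular tree, called the
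Bethe tree, is the maximizer for its order \cite[Conjectures~4.1 and~4.2]{Kolokolnikov}, and he checked
this for $d=3$ and $n=10,22$. The algebraic connectivity of the Bethe trees themselves had been
estimated in \cite{MNS,RojoMedina}. Recently Chen, Guo and Wang \cite{CGW} proved
$\alpha_d(n)\le d/(n-1)$. Neither general bound reaches the conjectured constant for any $d$.

There is a parallel problem for the first nonzero Steklov eigenvalue of a tree whose boundary is its set
of $\ell$ leaves. Lin and Zhao \cite{LinZhao} conjectured that, under a degree bound, a balanced tree of
minimum height is extremal for all large $\ell$. Ai, Ji, Lian and Yang \cite{AJLY} proved the bound
$d/\ell$ and found that the balanced tree is not extremal for $(d,\ell)=(3,8)$. Wang and Wang
\cite{WangWang} proved a Weinstock-type inequality whose equality cases are the Bethe trees. It
identifies the maximizer for the leaf numbers $\ell=dq^{K-1}$.

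Our method comes from the work of Ai, Lin and Shi \cite{ALS} on Steklov eigenvalues of trees of given
diameter. They express the reciprocal of the eigenvalue through a sum of squared cut fluxes. For trees
with two centers this gives a scalar equation $1/A+1/B=1$, which they use to pass from two centers to
one. Wang and Wang also use this quadratic form, testing it on fluxes that are constant on branches.
Here we optimize the flux exactly at every vertex, so that the scalar equation becomes available for
arbitrary trees.

A \emph{branch} is a rooted tree in which each vertex has at most $q$ children. Deleting its root leaves
$q$ \emph{subbranches}, some of which may be empty. The \emph{balanced branch} $B_t$ of order $t$ is
defined recursively: $B_0$ is empty, and for $t\ge1$ the subbranches of $B_t$ are balanced and their
orders differ by at most one. The \emph{balanced tree} $T_{n,d}$ consists of a center joined to the
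roots of $d$ balanced branches whose orders sum to $n-1$ and differ by at most one. For nonempty
branches $A$ and $B$, the \emph{two-center tree} $A*B$ is obtained by joining their roots by an edge.

\begin{theorem}\label{thm:main}
Let $n\ge d+2$. If $(d,n)\notin\{(3,6),(3,12),(4,7)\}$, then
$$
\alpha_d(n)=\lambda_2(T_{n,d}),
$$
and $T_{n,d}$ is the only maximizer when $n\equiv1$ or $2\pmod d$. In the three excluded cases the only
maximizers are $B_3*B_3$, $B_5*B_7$ and $B_3*B_4$, respectively.
\end{theorem}

Theorem~\ref{thm:classification} gives an equation for $\alpha_d(n)$ and describes the maximizers in
every residue class. Both of Kolokolnikov's conjectures follow, and his error term has the correct order.

\begin{theorem}\label{thm:conjectures}
If $n=(d(d-1)^K-2)/(d-2)$ with $K\ge1$, then the Bethe tree is the only maximizer of $\lambda_2$ in
$\cT_d(n)$. For fixed $d$ and $n\to\infty$ through all integers,
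$$
\alpha_d(n)=\frac{d(d-2)}{d-1}\,\frac1n+\frac{2d^2(d-2)}{(d-1)^2}\,\frac{\log_{d-1}n}{n^2}
+O\Bigl(\frac1{n^2}\Bigr).
$$
\end{theorem}

The same function governs the higher eigenvalues.

\begin{theorem}\label{thm:higher}
For $k\ge1$ and $n\ge2k$,
$$
\alpha_d\bigl(\lceil n/k\rceil\bigr)\le\max_{T\in\cT_d(n)}\lambda_{k+1}(T)\le
\alpha_d\bigl(\lfloor n/k\rfloor\bigr).
$$
In particular, the maximum equals $\alpha_d(n/k)$ whenever $k$ divides $n$.
\end{theorem}

In the last case the maximum is attained by a chain of $k$ maximizers of $\lambda_2$. This resembles the
role of $k$ equal disks in the Hersch--Payne--Schiffer inequality \cite{GP}.

Finally, let $S_{\ell,d}$ be the rooted tree in which the $\ell$ leaves are divided as evenly as possible
at every interior vertex, into $d$ parts at the root and into $q$ parts elsewhere. A part of size one is
a single leaf, and empty parts are omitted. The next result confirms the prediction of Lin and Zhao,
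with balance understood in this sense.

\begin{theorem}\label{thm:steklov}
For every $d\ge3$ and all sufficiently large $\ell$, the tree $S_{\ell,d}$ maximizes the first nonzero
Steklov eigenvalue among trees with $\ell$ leaves and maximum degree at most $d$. It is the only
maximizer when $\ell\equiv0$ or $1\pmod d$.
\end{theorem}

The argument attaches to each branch a single number, its load. In Section~\ref{sec:branches} we show
that $B_t$ has the least load among branches of order $t$, and that this least load is convex in $t$.
In Section~\ref{sec:flux} the flux form translates loads into eigenvalue bounds. The only possible
competitors of $T_{n,d}$ are then the trees $B_a*B_b$, and we exclude all but three of them.
Section~\ref{sec:global} contains the classification and the proofs of the four theorems. A few small
orders for $d=3$ require evaluating an explicit recursion at rational points. We list those values,
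rounded to the digits shown.

\section{Load optimization in the class of branches}\label{sec:branches}

\subsection{Loads of balanced branches}
Let $\psi(x)=x/(1-x)$ for $0\le x<1$, and let $\psi(x)=\infty$ for $1\le x\le\infty$.

\begin{definition}
Fix $\lambda>0$. The empty branch has load $0$. A branch $B$ with subbranches $A_1,\dots,A_q$ has load
$$
x(B)=\lambda+\sum_{i=1}^q\psi\bigl(x(A_i)\bigr)\in(0,\infty].
$$
\end{definition}

Loads are nondecreasing in $\lambda$. Put $x_t=x(B_t)$ and $y_t=\psi(x_t)$. If $t-1=qc+s$ with
$0\le s<q$, then
\begin{equation}\label{eq:rec}
x_t=\lambda+(q-s)y_c+s\,y_{c+1},
\end{equation}
where the last term is omitted if $s=0$. By induction, $t\lambda\le x_t\le x_{t+1}$. We write
$\sigma_t=x_{t+1}-x_t$ whenever $x_{t+1}<\infty$.

\begin{lemma}\label{lem:convex}
In the ranges where they are finite, the increments $\sigma_t$ are positive and nondecreasing, and the
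increments $y_{t+1}-y_t$ are strictly increasing.
\end{lemma}

\begin{proof}
We have $\sigma_0=\lambda$. For $t\ge1$ and $c=\lfloor(t-1)/q\rfloor$, formula \eqref{eq:rec} gives
\begin{equation}\label{eq:increment}
\sigma_t=y_{c+1}-y_c=\frac{\sigma_c}{(1-x_c)(1-x_{c+1})}.
\end{equation}
In particular all $\sigma_t$ are positive and $\sigma_1>\sigma_0$. If
$\sigma_0\le\dots\le\sigma_{t-1}$, then the last expression in \eqref{eq:increment} is strictly
increasing in $c$ for $c\le t-1$, as long as $x_{c+1}<1$. Hence $\sigma_{t-1}\le\sigma_t$ for $t\ge2$,
and both claims follow by induction.
\end{proof}

Since $x_0=0$, we obtain, for all $s,t\ge0$ and all $m$ with $x_{m+1}<\infty$,
\begin{align}
x_t&\ge x_m+(t-m)\sigma_m,\label{eq:chord}\\
x_{s+t}&\ge x_s+x_t.\label{eq:super}
\end{align}

\subsection{The optimal branch of each order}

\begin{theorem}\label{thm:branch}
Every branch $B$ of order $t$ satisfies $x(B)\ge x_t$. If $x(B)=x_t<\infty$, then $B\cong B_t$.
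\end{theorem}

\begin{proof}
We use induction on $t$ and may assume that $t\ge1$ and $x(B)<\infty$. Let $t_1,\dots,t_q$ be the orders
of the subbranches. Then $x(B)\ge\lambda+\sum_iy_{t_i}$, with equality only if all subbranches are
balanced. If $t_i\ge t_j+2$, replacing $(t_i,t_j)$ by $(t_i-1,t_j+1)$ strictly decreases this sum, by
Lemma~\ref{lem:convex}. After finitely many replacements its value is $x_t$.
\end{proof}

In particular, for all integers $t_1,\dots,t_q\ge0$,
\begin{equation}\label{eq:merge}
x_{1+t_1+\dots+t_q}\le\lambda+y_{t_1}+\dots+y_{t_q}.
\end{equation}

\subsection{Growth of the optimal load}
To compare one center with two, we need the increments to be small relative to the loads. Put
$R_t=x_t/\sigma_t$.

\begin{lemma}\label{lem:R}
Suppose that $x_m<1$. If $q\ge3$ and $m\ge2$, then $R_m>3/2$. If $q=2$ and $m\ge8$, then $R_m>4$.
\end{lemma}

\begin{proof}
Write $t-1=qc+s$ with $0\le s<q$. Then $x_t=\lambda+qy_c+s\sigma_t$, so \eqref{eq:increment} gives
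\begin{equation}\label{eq:Rrec}
R_0=0,\qquad R_t=\frac{\lambda}{\sigma_t}+s+q(1-x_{c+1})R_c .
\end{equation}
For $1\le t\le m$ we have $x_t<1$, and hence
$$
\frac1{1-x_{c+1}}=1+y_c+\sigma_t<1+\frac1q+\frac1{R_t}.
$$
Together with $R_t\ge q(1-x_{c+1})R_c$, this yields
\begin{equation}\label{eq:Rstep}
R_t>\frac{q(qR_c-1)}{q+1}\qquad(1\le t\le m).
\end{equation}

Let $q\ge3$. We show by induction that $R_t>3/2$ for $2\le t\le m$. If $c=0$, then $R_t=t-\lambda>3/2$,
because $2\lambda\le x_m<1$. If $c=1$, then $t\ge4$, so $x_4=\lambda+3\lambda/(1-\lambda)<1$ and
$\lambda<0.21$. In this case \eqref{eq:Rrec} gives
$$
R_t\ge(1-3\lambda+\lambda^2)(q+1-\lambda)>0.41\cdot3.79>\tfrac32 .
$$
If $c\ge2$, the claim follows from \eqref{eq:Rstep}.

Let $q=2$. By \eqref{eq:increment} and induction, $\sigma_t/\lambda$ is nondecreasing in $\lambda$. Hence,
by \eqref{eq:Rrec}, $R_t$ is nonincreasing in $\lambda$ wherever it is defined. At $\lambda=0.08$,
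recursion \eqref{eq:rec} gives $x_8\approx1.0010$ and $x_9\approx1.2414$. Thus $x_8<1$ implies
$\lambda<0.08$ and $R_8>4$. At $\lambda=1/14$ it gives
$$
(x_5,\dots,x_{10})\approx(0.4198,\ 0.5364,\ 0.6530,\ 0.8383,\ 1.0237,\ 1.2711).
$$
Thus $x_9<1$ implies $\lambda<1/14$, and then $R_5,R_7>7/2$ and $R_9>4$. Also $R_6=R_5+1$ and
$R_{10}=R_9+1$, since $\sigma_{2c+1}=\sigma_{2c+2}$. For $11\le t\le m$ we have $c\ge5$. Inductively
$R_c>7/2$, and \eqref{eq:Rstep} gives $R_t>4$.
\end{proof}

For $q=2$ we also need a quantitative improvement of \eqref{eq:chord}.

\begin{lemma}\label{lem:curvature}
Let $q=2$, $m,j\ge1$ and $x_{m+1+j}<\infty$. Put $\sigma=\sigma_m$, $W=x_{m+1}+2-\lambda$ and
$Y=x_{m+1+j}-x_{m+1}$. Then
$$
\frac1Y\le\frac1{j\sigma}-\frac{j^2-1}{j^2W}.
$$
\end{lemma}

\begin{proof}
Put $c=\lfloor(m-1)/2\rfloor$ and $p=2c+1$. Then $m\in\{p,p+1\}$ and $\sigma_p=\sigma_{p+1}=\sigma$.
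If $x_t<\infty$ and the subbranches of $B_t$ have orders $t_1,t_2$, then
$$
w_t:=x_t+2-\lambda=\frac1{1-x_{t_1}}+\frac1{1-x_{t_2}}.
$$
The harmonic--arithmetic mean inequality and \eqref{eq:chord}, taken at $c$, give
$$
\frac1{w_t}\le\frac{2-x_{t_1}-x_{t_2}}4\le\frac{2-2x_c-(t-p)\sigma_c}{4}=:g(t),
$$
with equality for $t=p$ and $t=p+2$.

If $m=p$, the affine function $g$ takes the values $1/(W-\sigma)$ and $1/(W+\sigma)$ at $m$ and $m+2$.
Hence $g(m+1+j)=(W-j\sigma)/(W^2-\sigma^2)$. If $m=p+1$, it takes the values $1/(W-2\sigma)$ and $1/W$
at $m-1$ and $m+1$. Hence $g(m+1+j)\le(W-j\sigma)/W^2$. In both cases $W>j\sigma$ and
$W+Y\ge(W^2-\sigma^2)/(W-j\sigma)$. Therefore
\[
\frac1Y\le\frac{W-j\sigma}{\sigma(jW-\sigma)}=\frac1{j\sigma}-\frac{j^2-1}{j(jW-\sigma)}
\le\frac1{j\sigma}-\frac{j^2-1}{j^2W}.\qedhere
\]
\end{proof}

\section{Vertex fluxes and the reduction to one center}\label{sec:flux}

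\subsection{The inverse Laplacian form}
A \emph{flux} on a tree $T$ is a vector $z\in\mathbb R^V$ with sum zero. The two components of $T-e$ are
the \emph{sides} of the edge $e$. If $T\in\cT_d(n)$, each side is a branch when rooted at its endpoint of
$e$. Let $s_e(z)$ be the sum of $z$ over one side of $e$, and put
$$
Q_T(z)=\sum_{e\in E}s_e(z)^2 .
$$
The following is the Laplacian version of \cite[Propositions~3.1 and~3.2]{ALS}.

\begin{proposition}\label{prop:inverse}
The maximum of $Q_T(z)/\|z\|^2$ over all nonzero fluxes is $1/\lambda_2(T)$.
\end{proposition}

\begin{proof}
Solve $L_Tf=z$. Summing this equation over a side of $e$ shows that $f$ changes by $\pm s_e(z)$ across
$e$. Thus $Q_T(z)=\langle f,L_Tf\rangle=\langle f,z\rangle$, which is the quadratic form of the inverse
of $L_T$ on the space of fluxes.
\end{proof}

Now let $B$ be a nonempty branch and let $z\in\mathbb R^{V(B)}$ be arbitrary. Write $s(z)$ for the sum of
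all entries of $z$. Let $U_w$ consist of the vertex $w$ and its descendants, and define
$$
Q_B(z)=\sum_{w\in V(B)}\Bigl(\sum_{w'\in U_w}z_{w'}\Bigr)^2,\qquad
\frac1{\mu(B)}=\max_{z\ne0}\frac{Q_B(z)}{\|z\|^2}.
$$
Replacing $z$ by $|z|$ shows that there is a nonnegative maximizer. The matrix of $Q_B$ is the
bottleneck matrix of Kirkland, Neumann and Shader \cite{KNS}, and $1/\mu(B)$ is its Perron value.

\begin{lemma}\label{lem:load}
If $x(B)<\infty$, then
\begin{equation}\label{eq:load}
\lambda^{-1}\|z\|^2-Q_B(z)\ge\Bigl(\frac1{x(B)}-1\Bigr)s(z)^2,
\end{equation}
and for each value of $s(z)$ exactly one $z$ gives equality. Whether or not $x(B)$ is finite,
$\mu(B)-\lambda$ has the sign of $1-x(B)$.
\end{lemma}

\begin{proof}
We use induction. Suppose that $x(B)<\infty$, so that each nonempty subbranch $A_i$ has $x(A_i)<1$. Let
$z_0$ be the value of $z$ at the root and $s_i$ its sum over $A_i$. The induction hypothesis and the
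Cauchy--Schwarz inequality give
$$
\lambda^{-1}\|z\|^2-Q_B(z)+s(z)^2\ge\frac{z_0^2}{\lambda}+\sum_i\frac{s_i^2}{\psi(x(A_i))}
\ge\frac{s(z)^2}{x(B)}.
$$
Given $s(z)$, equality in the second step determines $z_0$ and the $s_i$, and equality in the first then
determines $z$. Consequently the left side of \eqref{eq:load} is positive definite if $x(B)<1$, is
semidefinite and singular if $x(B)=1$, and takes a negative value if $x(B)>1$.

If $x(B)=\infty$, some subbranch $A$ has $x(A)\ge1$, so $\mu(A)\le\lambda$. A nonnegative maximizer $z$
for $A$, extended by zero, satisfies $Q_B(z)=Q_A(z)+s(z)^2>Q_A(z)$. Hence $\mu(B)<\lambda$.
\end{proof}

Thus $\mu_t:=\mu(B_t)$ is the unique $\lambda$ at which $x_t=1$. Since $x_{t+1}>1$ at that point, we have
$1=\mu_1>\mu_2>\cdots$.

\subsection{Two-center trees}
Part (i) of the next lemma extends the root equation of \cite{ALS} from double spiders to arbitrary
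branches.

\begin{lemma}\label{lem:tests}
Let $T\in\cT_d(n)$, and evaluate all loads at $\lambda>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $T=A*B$ and both loads are finite, then $\lambda_2(T)-\lambda$ has the sign of
$1/x(A)+1/x(B)-1$, which is also the sign of $1-(x(A)-1)(x(B)-1)$.
\item If all components of $T-o$ have load at most $1$ for some vertex $o$, then $\lambda_2(T)\ge\lambda$.
\item If $A$ and $B$ are disjoint sides of two different edges and $x(A),x(B)\ge1$, then
$\lambda_2(T)\le\lambda$. The inequality is strict if one of the loads exceeds $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a flux $z$ has sum $s$ on $A$, then $Q_T(z)=Q_A(z|_A)+Q_B(z|_B)-s^2$. By Lemma~\ref{lem:load},
$$
\lambda^{-1}\|z\|^2-Q_T(z)\ge\Bigl(\frac1{x(A)}+\frac1{x(B)}-1\Bigr)s^2,
$$
with equality for exactly one flux for each $s$. Now apply Proposition~\ref{prop:inverse}.

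(ii) The form $Q_T$ is the sum of the forms of the components of $T-o$. Hence
$Q_T(z)\le\lambda^{-1}\|z\|^2$.

(iii) Take nonnegative maximizers $z_A,z_B$ for $A,B$, each with sum $1$. The flux $z=z_A-z_B$ satisfies
$$
Q_T(z)\ge\frac{\|z_A\|^2}{\mu(A)}+\frac{\|z_B\|^2}{\mu(B)}\ge\lambda^{-1}\|z\|^2,
$$
and the last inequality is strict if one load exceeds $1$.
\end{proof}

The next statement is a version, at a prescribed $\lambda$, of the classical division of trees into two
types \cite{Fiedler75,KNS}.

\begin{theorem}\label{thm:dichotomy}
Let $T\in\cT_d(n)$ and $\lambda_2(T)\ge\lambda>0$. Then one of the following holds.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item For some vertex $o$, all components of $T-o$ have load at most $1$.
\item $T=A*B$, where $1<x(A),x(B)<\infty$ and $1/x(A)+1/x(B)\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (I) fails. At each vertex choose an edge leading to a component of load greater than $1$.
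There are $n$ choices and $n-1$ edges, so some edge is chosen from both ends. Its sides $A,B$ have loads
greater than $1$. If $x(A)=\infty$, then a subbranch $A'$ of $A$ has load at least $1$.
Lemma~\ref{lem:tests}(iii), applied to $A'$ and $B$, then gives $\lambda_2(T)<\lambda$. Hence $x(A)$ is
finite, and so is $x(B)$. Lemma~\ref{lem:tests}(i) completes the proof.
\end{proof}

\subsection{Exclusion of the second center}
Let $n\ge d+2$, and write
$$
n-1=dm+r,\qquad m\ge1,\quad1\le r\le d,\qquad\lambda_*=\lambda_2(T_{n,d}).
$$
The center of $T_{n,d}$ carries $r$ copies of $B_{m+1}$ and $d-r$ copies of $B_m$.

\begin{lemma}\label{lem:value}
If $r\ge2$, then $\lambda_*=\mu_{m+1}$. If $r=1$, then $\lambda_*$ is the unique solution in
$(\mu_{m+1},\mu_m)$ of
\begin{equation}\label{eq:root}
\frac1{x_{m+1}}+\frac1{x_{qm+1}}=1 .
\end{equation}
In both cases, at $\lambda=\lambda_*$ we have $x_m<1\le x_{m+1}$, and $x_t$ is finite exactly when
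$t\le qm+1$.
\end{lemma}

\begin{proof}
For $r\ge2$, apply Lemma~\ref{lem:tests}(ii) and (iii) at $\lambda=\mu_{m+1}$. For $r=1$, part (iii) at
$\lambda=\mu_m$ gives $\lambda_*<\mu_m$. Moreover $T_{n,d}=B_{m+1}*B_{qm+1}$, and both loads are finite
for $\lambda<\mu_m$. By part (i), $\lambda_*$ is the only solution of \eqref{eq:root} in that range. The
equation forces $x_{m+1}>1$, so $\lambda_*>\mu_{m+1}$. The last assertion follows from \eqref{eq:rec}.
\end{proof}

\begin{definition}
A \emph{rival} for $(d,n)$ is a pair $(a,b)$ with $a+b=n$ and $m+2\le a\le b\le qm+1$ such that
$1/x_a+1/x_b\ge1$ at $\lambda=\lambda_*$. The last condition is equivalent to $(x_a-1)(x_b-1)\le1$.
\end{definition}

\begin{theorem}\label{thm:rivals}
The only rivals are $(3,3)$ for $(d,n)=(3,6)$, $(5,7)$ for $(3,12)$, and $(3,4)$ for $(4,7)$. Each of them
satisfies $\lambda_2(B_a*B_b)>\lambda_*$.
\end{theorem}

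\begin{proof}
Let $(a,b)$ be a rival. In Steps 1--4 all loads are evaluated at $\lambda=\lambda_*$.

\step{Step 1: a necessary inequality.}
Put
$$
u=1-x_m>0,\qquad v=x_{m+1}-1\ge0,\qquad\sigma=\sigma_m=u+v,\qquad\kappa=d-\lambda .
$$
If $t\le qm+1$ and the subbranches of $B_t$ have orders $t_1,\dots,t_q$, then
\begin{equation}\label{eq:kappa}
x_t-1=\sum_{h=1}^q\frac1{1-x_{t_h}}-\kappa .
\end{equation}
Lemma~\ref{lem:value} therefore says that
\begin{equation}\label{eq:uv}
v=0\quad\text{if }r\ge2,\qquad\qquad\frac qu-\frac1v=\kappa\quad\text{if }r=1 .
\end{equation}

Write $a=m+1+j$ and $b=qm+1-i$, so that $j\ge1$ and $i=j+1-r\ge0$. Put $Y=x_a-x_{m+1}$. Since
$0<x_a-1\le x_b-1$ and the product of these numbers is at most $1$, we have $x_a-1\le1$. With
\eqref{eq:chord} this gives
\begin{equation}\label{eq:Y}
j\sigma\le Y\le1-v .
\end{equation}
For $t=b$, inequality \eqref{eq:chord} gives $\sum_h(1-x_{t_h})\le qu+i\sigma$. Applying the
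Cauchy--Schwarz inequality to \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:necessary}
\frac{q^2}{qu+i\sigma}-\kappa\le x_b-1\le\frac1{v+Y}.
\end{equation}
In Steps 2 and 3 we estimate $\kappa$ only through $0<\kappa\le q+1$.

\step{Step 2: $q\ge3$ and $m\ge2$.}
Lemma~\ref{lem:R} gives $1-u>\frac32\sigma$, that is, $5u+3v<2$.

Suppose that $r\ge2$. Then $u=\sigma<2/5$ and $i\le j-1$. By \eqref{eq:Y} and \eqref{eq:necessary}, the
concave quadratic
$$
P(\theta)=q^2\theta-(1+\kappa\theta)\bigl(\theta+(q-1)\sigma\bigr)
$$
is nonpositive at $\theta=j\sigma\in[\sigma,1]$. But $P(\sigma)=q\sigma(q-1-\kappa\sigma)>0$, and
$$
P(1)>q^2-\frac{(q+2)(2q+3)}5=\frac{(3q+2)(q-3)}5\ge0 .
$$
This contradicts concavity.

Suppose that $r=1$, so that $i=j$. Now the concave quadratic
$$
P(\theta)=q^2\theta-(1+\kappa\theta)(\theta+qu-v)
$$
is nonpositive at $\theta=v+j\sigma\in(v,1]$. By \eqref{eq:uv} we have $P(v)=0$ and $u/v=q-\kappa u$. The
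other root of $P$ is thus
$$
\frac{qu-v}{\kappa v}=\frac{q^2-1}{\kappa}-qu\ge q-1-qu .
$$
Since $v>u/q$ and $5u+3v<2$, we have $qu<2q^2/(5q+3)\le q-2$. The other root therefore exceeds $1$, so
$P>0$ on $(v,1]$. This is a contradiction.

\step{Step 3: $q=2$ and $m\ge8$.}
Lemmas~\ref{lem:R} and~\ref{lem:curvature} give
\begin{equation}\label{eq:eps}
u+4\sigma<1,\qquad\frac1Y\le\frac1{j\sigma}-\varepsilon,\qquad\text{where }
\varepsilon=\frac{j^2-1}{j^2(\kappa+v)} .
\end{equation}

Suppose that $r\ge2$. Then $u=\sigma<1/5$ and $i\le j-1$, so \eqref{eq:necessary} and \eqref{eq:eps} yield
$$
\frac{3j-1}{j+1}\cdot\frac1{j\sigma}\le3-\varepsilon .
$$
For $j\le3$ the left side exceeds $3$. For $j\ge4$ we have $\varepsilon\ge5/16$, and $Y\le1$ gives
$1/(j\sigma)\ge21/16$. The left side is then at least $\frac{11}5\cdot\frac{21}{16}>3-\frac5{16}$, which
is again impossible.

Suppose that $r=1$, and put $\tau=\kappa v\le3v$. By \eqref{eq:uv},
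$$
u=\frac{2v}{1+\tau},\qquad\sigma=\frac{v(3+\tau)}{1+\tau}.
$$
The first inequality in \eqref{eq:eps} becomes $v(14+4\tau)<1+\tau$. Hence
$\tau(14+4\tau)<3(1+\tau)$, which gives $\tau<1/4$ and then $v<1/12$. Substituting $\kappa=2/u-1/v$ in
\eqref{eq:necessary} gives
$$
\frac{Y}{v(v+Y)}\le\frac{2j\sigma}{u(2u+j\sigma)},\qquad\text{that is,}\qquad
\frac{u^2}{j\sigma}+\frac u2\le\frac{v^2}Y+v .
$$
By \eqref{eq:eps} and $u^2-v^2=(u-v)\sigma$, it follows that $(u-v)/j+\varepsilon v^2\le v-u/2$.
Equivalently,
\begin{equation}\label{eq:tau}
\frac{1-\tau}j+\varepsilon v(1+\tau)\le\tau .
\end{equation}
In particular $j\ge(1-\tau)/\tau>3$, so $\varepsilon>\frac{15}{16}\cdot\frac{12}{37}>\frac3{10}$. From
\eqref{eq:Y} and \eqref{eq:eps},
$$
\frac1{jv}=\frac{3+\tau}{1+\tau}\cdot\frac1{j\sigma}
\ge\frac{3+\tau}{1+\tau}\Bigl(\frac1{1-v}+\varepsilon\Bigr)
>\frac{3+\tau}{1+\tau}\Bigl(\frac{13}{10}+\frac\tau3\Bigr).
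$$
Dividing \eqref{eq:tau} by $v$ and inserting this bound, we get
$$
(1-\tau)(3+\tau)\Bigl(\frac{13}{10}+\frac\tau3\Bigr)<(1+\tau)\Bigl(3-\frac3{10}(1+\tau)\Bigr).
$$
The left side equals $\frac{39}{10}-\frac85\tau-\frac{59}{30}\tau^2-\frac13\tau^3$ and exceeds $3.37$ on
$[0,\frac14]$. The right side is increasing there and is less than $3.29$. This is a contradiction.

\step{Step 4: $m=1$.}
Here $x_t=\lambda+(t-1)y_1$ is affine for $1\le t\le d$. If $r=1$, then $a+b=d+2$ and $2<a\le b<d$. Hence
$(x_a-1)(x_b-1)>(x_2-1)(x_d-1)=1$, and there is no rival.

If $r\ge2$, then $\lambda=\mu_2=(3-\sqrt5)/2$ and $x_t-1=(t-2)(\sqrt5-1)/2$. The condition for a rival is
$(a-2)(b-2)\le(3+\sqrt5)/2$. It holds only for $(3,3)$ and $(3,4)$, and it holds strictly for both. The
constraints $a+b\ge d+3$ and $b\le d$ give $d=3$ and $d=4$, respectively.

\step{Step 5: $q=2$ and $2\le m\le7$.}
These are the orders $8\le n\le25$. If $r=3$, then $a\ge m+3$, and $(a-1,b)$ is a rival for the order
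$n-1$, which has the same $m$ and $\lambda_*$. We therefore treat $r=1,2$, together with the order $n=13$,
where the only possible pair is $(6,7)$.

Put $\Pi_a=(x_a-1)(x_{n-a}-1)$. Since loads increase with $\lambda$, a rival has $\Pi_a\le1$ at every
$\lambda\le\lambda_*$. The table gives values obtained from \eqref{eq:rec}. Its third column shows that
the chosen $\lambda$ is less than $\lambda_*$, either because $x_{m+1}<1$, or because $r=1$ and
$\Pi_{m+1}<1$.
$$
\begin{array}{c|c|l|c|l}
n&\lambda&\lambda<\lambda_*\text{ since}&a&\Pi_a\\ \hline
8&0.26&x_3\approx0.963&4&1.40\\
9&0.26&x_3\approx0.963&4&2.85\\
11&0.19&\Pi_4\approx0.50&5&1.24\\
12&0.17&x_4\approx0.974&5,6&\mathbf{0.71},\ 1.32\\
13&0.17&x_4\approx0.974&6&2.21\\
14&0.15&\Pi_5\approx0.92&6,7&2.88,\ 1.38\\
15&0.135&x_5\approx0.956&6,7&1.36,\ 1.73\\
17&0.12&\Pi_6\approx0.85&7,8&2.02,\ 2.72\\
18&1/9&x_6\approx0.985&7,8,9&1.09,\ 2.63,\ 2.28\\
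20&0.095&x_7\approx0.972&8,9,10&1.47,\ 1.49,\ 1.91\\
21&0.095&x_7\approx0.972&8,9,10&2.23,\ 3.06,\ 2.81\\
23&1/12&\Pi_8\approx0.52&9,10,11&1.72,\ 2.11,\ 2.26\\
24&0.079&x_8\approx0.981&9,10,11,12&1.07,\ 1.97,\ 1.95,\ 2.39
\end{array}
$$
Only the pair $(5,7)$ for $n=12$ remains. At $\lambda=0.175$ we have $x_4\approx1.019>1$ and
$(x_5-1)(x_7-1)\approx0.949<1$. Hence $\lambda_2(B_5*B_7)>0.175>\mu_4=\lambda_*$.
\end{proof}

\section{Global classification and its consequences}\label{sec:global}

\subsection{The maximizers at every order}
The following statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:classification}
Let $n-1=dm+r$ with $m\ge1$ and $1\le r\le d$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $r=1$, then $T_{n,d}$ is the only maximizer, and $\alpha_d(n)$ is the solution of
\eqref{eq:root} in $(\mu_{m+1},\mu_m)$.
\item Let $r\ge2$ and $(d,n)\notin\{(3,6),(3,12),(4,7)\}$. Then
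$\alpha_d(n)=\lambda_2(T_{n,d})=\mu_{m+1}$. A tree $T\in\cT_d(n)$ is a maximizer if and only if it has a
vertex $o$ such that $\mu(A)\ge\mu_{m+1}$ for every component $A$ of $T-o$. In that case at least $r$
components are copies of $B_{m+1}$, and the others have order at most $m$. For $r=d$ the maximizer is
unique.
\item For $(d,n)=(3,6),(3,12),(4,7)$, the only maximizers are $B_3*B_3$, $B_5*B_7$, $B_3*B_4$,
respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a maximizer. Put $\lambda=\lambda_2(T)\ge\lambda_*\ge\mu_{m+1}$, and apply
Theorem~\ref{thm:dichotomy} at $\lambda$.

Suppose that (I) holds. By Theorem~\ref{thm:branch}, a component of $T-o$ of order $t$ has $x_t\le1$, so
$t\le m+1$. There are at most $d$ components, so at least $r$ of them have order $m+1$. Hence
$x_{m+1}\le1$, which forces $\lambda=\lambda_*=\mu_{m+1}$ and $r\ge2$. The components of order $m+1$ then
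have load $x_{m+1}=1$, so they are copies of $B_{m+1}$.

Suppose that (II) holds, with sides $A,B$ of orders $a\le b$. By Theorem~\ref{thm:branch}, $x_a$ and $x_b$
are finite and
$$
\frac1{x_a}+\frac1{x_b}\ge\frac1{x(A)}+\frac1{x(B)}\ge1 .
$$
If the first inequality were strict, Lemma~\ref{lem:tests}(i) would give $\lambda_2(B_a*B_b)>\lambda$.
Thus $T=B_a*B_b$. Finiteness of the loads and the inequality $1/x_a+1/x_b\ge1$ persist at $\lambda_*$.
Hence $b\le qm+1$ and $a\ge m+r$. Either $r=1$ and $a=m+1$, in which case $T=T_{n,d}$, or $(a,b)$ is a
rival.

Now use Theorem~\ref{thm:rivals}. For $r=1$ only $T_{n,d}$ remains. In (ii), only alternative (I) is
possible, and Lemma~\ref{lem:tests}(ii) shows that every tree of the stated form is a maximizer. In (iii)
we have $\lambda>\lambda_*$, so only the rival remains.
\end{proof}

Uniqueness can fail for $2\le r<d$. For $(d,n)=(4,11)$, balanced branches of orders $3,3,2,2$ and of
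orders $3,3,3,1$ both give maximizers.

\subsection{The large-order regime}

\begin{proposition}\label{prop:asymptotic}
For fixed $q$ and $m\to\infty$,
$$
\frac1{\mu_m}=\frac{qm-2\log_qm}{q-1}+O(1).
$$
\end{proposition}

\begin{proof}
The matrix of $Q_{B_m}$ is $G=\sum_w\mathbf1_{U_w}\mathbf1_{U_w}^T$. Let $\rho_1=1/\mu_m$ and $\rho_2$ be
its two largest eigenvalues, and put $n_w=|U_w|$.

By induction on the depth $h$, if all earlier levels of $B_m$ are full, then the $q^h$ branches at depth
$h$ have orders differing by at most one. If one of them is empty, no vertex lies deeper. Thus all levels
except possibly the last are full, and the height is $H=\log_qm+O(1)$. At depth $h\le H$ the numbers $n_w$
sum to $m-b_h$, where $b_h=(q^h-1)/(q-1)$. Each of them is $mq^{-h}+O(1)$, and their squares sum to
$(m-b_h)^2q^{-h}+O(q^h)$. The Rayleigh quotient of the constant vector is therefore
$$
\bar\rho=\frac1m\sum_wn_w^2=\frac{qm-2\log_qm}{q-1}+O(1).
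$$
It remains to prove that $\rho_1-\bar\rho=O(1)$, for which we use Temple's inequality.

The entry of $G\mathbf1$ at a vertex of depth $h$ is the sum of $n_w$ along its path to the root. It
equals $\bar\rho+O(mq^{-h}+\log m)$, so $m^{-1}\|G\mathbf1-\bar\rho\mathbf1\|^2=O(m)$. Writing $h_w$ for
the depth of $w$, we also have
$$
\operatorname{tr}G^2=\sum_{w,w'}|U_w\cap U_{w'}|^2=\sum_w(2h_w+1)n_w^2
\le\frac{q(q+1)}{(q-1)^2}m^2+O(m\log m).
$$
Since $\rho_1\ge\bar\rho$, this gives $\rho_2\le(\sqrt q+o(1))m/(q-1)$. Hence $\bar\rho-\rho_2$ is at
least a positive multiple of $m$ for large $m$. The matrix $(G-\rho_1I)(G-\rho_2I)$ is positive
semidefinite. Evaluating its form at $\mathbf1$ gives
\[
0\le\rho_1-\bar\rho\le\frac{m^{-1}\|G\mathbf1-\bar\rho\mathbf1\|^2}{\bar\rho-\rho_2}=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjectures}]
The Bethe tree of radius $K$ is $T_{n,d}$ with $n=1+d(q^K-1)/(q-1)$. For $K=1$ it is the star. For
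$K\ge2$ we apply Theorem~\ref{thm:classification}(ii) with $r=d$.

For all large $n$ we have $\mu_{m+1}\le\alpha_d(n)<\mu_m$, where $m=n/d+O(1)$. By
Proposition~\ref{prop:asymptotic},
$$
\frac1{\alpha_d(n)}=\frac{d-1}{d(d-2)}\,n-\frac2{d-2}\log_{d-1}n+O(1).
$$
Taking reciprocals gives the stated expansion.
\end{proof}

\subsection{Higher eigenvalues}
To count eigenvalues, we continue the load recursion through the pole of $\psi$. This is the
diagonalization procedure of Jacobs and Trevisan \cite{JT}. The new point is that
Theorem~\ref{thm:branch} survives if $N$ is subtracted from the order for each negative pivot.

\begin{proposition}\label{prop:count}
Let $n,N\ge2$, and let $\lambda>\alpha_d(N)$. Then every $T\in\cT_d(n)$ has more than $n/N$ Laplacian
eigenvalues in $[0,\lambda)$.
\end{proposition}

\begin{proof}
After decreasing $\lambda$ slightly, we may assume that it is transcendental. Since no tree in $\cT_d(N)$
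has $\lambda_2\ge\lambda$, Lemma~\ref{lem:tests}(ii) applied to $B_N$ shows that $x_N=\infty$.
Lemma~\ref{lem:tests}(i) shows that
\begin{equation}\label{eq:none}
\frac1{x_t}+\frac1{x_{N-t}}<1\qquad\text{whenever $0<t<N$ and both loads are finite.}
\end{equation}

For a branch $B$ with subbranches $A_1,\dots,A_q$, define
$$
\xi(B)=\lambda+\sum_i\eta(A_i),\qquad\eta(B)=\frac{\xi(B)}{1-\xi(B)},
$$
and define the integers
$$
e(B)=1+\sum_if(A_i),\qquad
f(B)=\begin{cases}e(B)&\text{if }\xi(B)<1,\\ e(B)-N&\text{if }\xi(B)>1.\end{cases}
$$
All four quantities are $0$ for the empty branch. For nonempty $B$, $\xi(B)$ is a rational function of
$\lambda$ over $\mathbb Q$ with expansion $|V(B)|\lambda+O(\lambda^2)$ at the origin. At a transcendental
point it is therefore neither $0$ nor $1$.

For $t>0$ put $x_{-t}=-y_t$ and $y_{-t}=-x_t$, allowing the value $-\infty$. We prove by induction that
\begin{equation}\label{eq:signed}
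\xi(B)\ge x_{e(B)},\qquad\eta(B)\ge y_{f(B)} .
\end{equation}

\step{Step 1: the first inequality.}
Write $f_i=f(A_i)$, and put
$$
a=1+\sum_{f_i\ge0}f_i,\qquad b=\sum_{f_i<0}|f_i|,\qquad S=\lambda+\sum_{f_i\ge0}y_{f_i}.
$$
Then $e(B)=a-b$. By the induction hypothesis $S$ is finite, and with \eqref{eq:super} we get
$\xi(B)\ge S-x_b$. If $a\ge b$, then $S\ge x_a\ge x_b+x_{a-b}$ by \eqref{eq:merge} and \eqref{eq:super},
as required. If $a<b$, we may assume that $y_{b-a}<\infty$. At most $q-1$ of the $f_i$ are nonnegative,
so \eqref{eq:merge} gives $x_b\le S+y_{b-a}$. Hence $\xi(B)\ge-y_{b-a}=x_{a-b}$.

\step{Step 2: the second inequality.}
We drop the argument $B$. Suppose first that $\xi<1$, so that $f=e$. The map $\xi\mapsto\xi/(1-\xi)$ is
increasing on $(-\infty,1)$, with values greater than $-1$. If $e\ge0$, it sends $x_e$ to $y_e$. If
$e=-t<0$ and $x_t<1$, it sends $-y_t$ to $-x_t$. If $e=-t<0$ and $x_t\ge1$, then $\eta>-1\ge-x_t$. In
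each case $\eta\ge y_e$.

Suppose next that $\xi>1$. Since $x_e\le\xi<\infty$, we have $e<N$, and we must show that
$x_{N-e}\ge-\eta$. This is clear if $x_{N-e}=\infty$, which includes the case $e\le0$. Otherwise
\eqref{eq:none} gives
$$
\frac1{x_{N-e}}<1-\frac1{x_e}\le1-\frac1\xi=\frac1{-\eta}.
$$
This completes the proof of \eqref{eq:signed}.

\step{Step 3: counting pivots.}
Root $T$ at a leaf, so that it becomes a branch. Let $\xi_w$ be the value of $\xi$ on the branch with
vertex set $U_w$. Apply symmetric Gaussian elimination to $L_T-\lambda I$, treating children before
parents. The pivot at $w$ is $p_w=\deg w-\lambda-\sum_{w'}1/p_{w'}$, where $w'$ runs over the children of
$w$. Hence $p_w=1-\xi_w$ at a nonroot vertex, and the pivot at the root is $-\xi(T)$. By Sylvester's law
of inertia, the negative pivots count the eigenvalues below $\lambda$.

Let $\nu$ be the number of negative pivots at nonroot vertices, so that $e(T)=n-N\nu$. If $\xi(T)<0$, the
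count is $\nu$, and \eqref{eq:signed} gives $e(T)<0$. If $\xi(T)>0$, the count is $\nu+1$, and
\eqref{eq:signed} gives $e(T)<N$. In both cases the count exceeds $n/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take $N=\lfloor n/k\rfloor$. By Proposition~\ref{prop:count}, $\lambda_{k+1}(T)<\lambda$ for every
$\lambda>\alpha_d(N)$, which proves the upper bound. Applied with $n=N+1$, the proposition also shows
that $\alpha_d$ is nonincreasing.

For the lower bound, take $k$ maximizers of $\lambda_2$ with orders $\lfloor n/k\rfloor$ or
$\lceil n/k\rceil$ and total order $n$. Their disjoint union has
$\lambda_{k+1}\ge\alpha_d(\lceil n/k\rceil)$. Each of them has at least two leaves, so they can be joined
in a chain by $k-1$ disjoint edges between leaves. The resulting tree lies in $\cT_d(n)$, and adding
edges does not decrease any Laplacian eigenvalue.
\end{proof}

\subsection{Trees with a prescribed number of leaves}
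For a tree with at least three leaves, $\lambda$ is a Steklov eigenvalue if some $f\ne0$ satisfies
$L_Tf=0$ at the interior vertices and $L_Tf=\lambda f$ at the leaves. By
\cite[Propositions~3.1 and~3.2]{ALS}, the reciprocal of the first nonzero Steklov eigenvalue is the
maximum of $Q_T(z)/\|z\|^2$ over nonzero fluxes supported on the leaves.

\begin{proof}[Proof of Theorem~\ref{thm:steklov}]
We follow the proof of Theorem~\ref{thm:classification} and verify each point that changes.

\step{Step 1: fluxes and loads.}
On a branch, allow only vectors supported on the childless vertices, and measure the branch by the number
of these vertices. A single vertex has load $\lambda$. Every other nonempty branch has load
$\sum_i\psi(x(A_i))$. Lemmas~\ref{lem:load} and~\ref{lem:tests} and Theorem~\ref{thm:dichotomy} then hold
for the Steklov eigenvalue. The only change in their proofs is that the term $z_0^2/\lambda$ is absent at
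a root with children.

\step{Step 2: balanced branches.}
Let $B_1$ be a single vertex. For $t\ge2$, let $B_t$ have $q$ balanced subbranches whose sizes sum to $t$
and differ by at most one. As before $t\lambda\le x_t\le x_{t+1}$. Put $\delta_t=y_{t+1}-y_t$, so that
$\delta_t=\sigma_t/((1-x_t)(1-x_{t+1}))$. Now
$$
\sigma_0=\lambda,\qquad\sigma_1=2y_1-\lambda,\qquad\sigma_t=\delta_{\lfloor t/q\rfloor}\quad(t\ge2).
$$
We claim that $\delta_t$ is still strictly increasing while finite. The inequality
$\delta_t>\delta_{t-1}$ follows whenever $\sigma_t\ge\sigma_{t-1}$. The latter holds for $t=1$, and it
holds for $t\ge3$ by induction. It also holds for $t=2$ if $q=2$, since then $\sigma_2=\delta_1>\sigma_1$.
In the remaining case $t=2$, $q\ge3$, the Cauchy--Schwarz inequality gives
$$
y_1+y_3=\frac\lambda{1-\lambda}+\frac{3\lambda}{1-4\lambda}\ge\frac{16\lambda}{4-13\lambda}
>\frac{4\lambda}{1-3\lambda}=2y_2 .
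$$
This proves the claim.

Theorem~\ref{thm:branch} now follows by the same induction on the number of vertices. A branch of size
one with more than one vertex causes no difficulty, since its load is at least $y_1>x_1$. Moreover,
$\sigma_t$ is nondecreasing for $t\ge2$, and $\sigma_m\ge\delta_1>\sigma_1>\sigma_0$ for $m\ge q$. Hence
\eqref{eq:chord} holds whenever $m\ge q$.

\step{Step 3: growth estimates.}
Suppose that $x_m<1$. For $2\le t\le m$ write $t=qc+s$ with $0\le s<q$. Then $x_t=qy_c+s\sigma_t$, and the
derivation of \eqref{eq:Rstep} applies with this $c$. In particular, $R_c>4$ implies $R_t>4$. For fixed
$t$ we have $x_t/\lambda\to t$ as $\lambda\to0$, and hence $R_t\to t$. Since $\lambda<1/m$, for large $m$
we have $R_t>4$ for $5\le t<5q$. It follows by induction that $R_m>4$.

For $q=2$ and $m\ge4$, the proof of Lemma~\ref{lem:curvature} applies with $c=\lfloor m/2\rfloor$, $p=2c$,
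$w_t=x_t+2$ and $W=w_{m+1}$.

\step{Step 4: conclusion.}
Write $\ell=dm+r$ with $1\le r\le d$. Lemma~\ref{lem:value} and the definition of a rival carry over to
$S_{\ell,d}$, with $n$ replaced by $\ell$ and $qm+1$ by $qm$. Identity \eqref{eq:kappa} holds with
$\kappa=d$. For $a=m+1+j$ and $b=qm-i$ we again have $i=j+1-r$. Steps 1--3 of the proof of
Theorem~\ref{thm:rivals} therefore show that there is no rival when $m$ is large.

In alternative (I), each component of $T-o$ has size at most $m+1<\ell-1$. So $o$ is not a leaf, and the
sizes of the components sum to $dm+r$. The proof of Theorem~\ref{thm:classification}(i) and (ii) now shows
that $S_{\ell,d}$ is a maximizer, and that it is the only one when $r=1$ or $r=d$.
\end{proof}

\end{document}
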